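\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\br}{\mathbb{R}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\bg}{\bar{\mathfrak{g}}}
\newcommand{\bl}{\bar{L}}
\newcommand{\scg}{\mathscr{G}}
\newcommand{\scc}{\mathscr{C}}
\newcommand{\scn}{\mathscr{N}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Cent}{Cent}

\begin{document}

\title{Abstract isomorphisms of groups of sections of Lie group bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study arbitrary isomorphisms between groups of sections of Lie group bundles over positive dimensional manifolds. When the fiber $G$ is a connected separable Banach Lie group, all Polish group topologies on such a group agree modulo its center. We deduce that the abstract group $C^{\infty}(V,G)$ determines the manifold $V$ for every nonabelian $G$, and that it also determines $G$ if $G$ has trivial center. For finite dimensional fibers, we describe all isomorphisms modulo the center. If the Lie algebra of the fiber is nonabelian and indecomposable, we recover the Lie algebra bundle and decide exactly when every automorphism is a weighted composition operator modulo the center.
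\end{abstract}

\maketitle

\section{Introduction}

Throughout, $V$ and $W$ are connected second countable $C^{\infty}$ manifolds without boundary, of positive finite dimension. The letter $G$, with or without a subscript, stands for a connected separable real Banach Lie group, for instance any connected finite dimensional Lie group. Its Lie algebra is $\fg$, and $\fz$ is the center of $\fg$. Let $\scg\to V$ be a $C^{\infty}$ Lie group bundle with typical fiber $G$, let $\xi$ be its Lie algebra bundle, and let $k=0,1,\dots,\infty$. The $C^k$ sections of $\scg$ form a Polish group $C^k(\scg)$ in the compact-open $C^k$ topology. By a \emph{section group} of class $C^k$ we mean a closed subgroup of $C^k(\scg)$ that contains $\exp y$ for every $y\in C^k(\xi)$. Mapping groups $C^k(V,G)$ and gauge groups of principal bundles are examples. So are their identity components when $V$ is compact.

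Let $\Gamma_1$ and $\Gamma_2$ be section groups of bundles $\scg_1\to V$ and $\scg_2\to W$, of classes $C^k$ and $C^l$, and let $f:\Gamma_1\to\Gamma_2$ be an isomorphism of abstract groups. One calls $f$ a weighted composition operator if there are a map $\phi:W\to V$ and group isomorphisms $\gamma_w:(\scg_1)_{\phi(w)}\to(\scg_2)_w$ with
\begin{equation}\label{wco}
f(x)(w)=\gamma_w\bigl(x(\phi(w))\bigr),\qquad x\in\Gamma_1,\ w\in W.
\end{equation}
If (\ref{wco}) holds after every fiber is divided by its center, we call $f$ a weighted composition operator \emph{modulo the center}. This weaker notion is needed because $f$ can be altered by homomorphisms into the center, as in \cite[Proposition 4.2]{Zh}.

A manifold can be recovered from its algebra of smooth functions \cite{Gr,Mr}, from its Lie algebra of vector fields \cite{SP} and from its diffeomorphism group \cite{Fi}. In each case this is shown by finding all isomorphisms. Lecomte \cite{Le} treated Lie algebras of sections of finite rank Lie algebra bundles; see also \cite{Gu}. He worked with the centroid of the fiber, and found that isomorphisms can be differential operators of positive order. Vector valued theorems of Banach--Stone type usually restrict either the fiber \cite{Be} or the map \cite{Ar}.

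Less is known for groups of sections, where no linear structure is given. For compact $V$ and compact simple $G$, the automorphisms of the identity component of $C^{\infty}(V,G)$ are described in \cite[Section 3.4]{PS}. For general $G$, the results of \cite{HR,FGH} assume that $f$ respects further structure. Zhang \cite{Zh} characterized the weighted composition operators among homomorphisms of groups of sections. His theorem on isomorphisms of mapping groups \cite[Theorem 7.3]{Zh} requires that $f$ preserve, in both directions, the maps that omit the value $1$, and that $a\mapsto f(a)(w)$ send the constants onto $G$. He also proved that the algebra of sections of a bundle of finite dimensional simple algebras determines the bundle \cite[Corollary 12.2]{Zh}. These results leave open what an arbitrary isomorphism looks like, and whether the group alone determines $V$.

We address both questions with no hypothesis on $f$. Our first result is that any two Polish group topologies on a section group coincide modulo the center (Theorem \ref{polish}). Thus $f$ is continuous modulo the center, even if $G$ itself has discontinuous automorphisms.

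Our second result is that for \emph{every} nonabelian $G$, the abstract group $C^{\infty}(V,G)$ determines $V$ up to diffeomorphism, and determines the Banach Lie algebra $\fg/\fz$ (Theorems \ref{base} and \ref{fiber}). In particular, for nontrivial groups $G_1,G_2$ with trivial center,
\begin{equation}\label{headline}
C^{\infty}(V,G_1)\cong C^{\infty}(W,G_2)\iff V\cong W\ \text{ and }\ G_1\cong G_2.
\end{equation}
The left side refers to abstract groups, and the right side to smooth manifolds and Lie groups. No simplicity or indecomposability is required, and the fibers may themselves be groups of maps on other manifolds. For nontrivial bundles, $V$ and $W$ still have a common covering manifold. The manifold cannot in general be recovered from continuous maps, or when the fibers are abelian or Fr\'echet Lie groups.

Our third result describes all isomorphisms, modulo the center, when the fibers are nonabelian and finite dimensional (Theorem \ref{finite}). At the level of Lie algebras, and after passing to canonical finite covers of $V$ and $W$, each one is a weighted composition operator followed by an explicit differential operator.

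We single out three consequences.

Application 1: Consider gauge groups whose structure group is connected and has a finite dimensional, nonabelian, indecomposable Lie algebra, which may be simple, solvable, nilpotent or of mixed type. In this class the abstract gauge group determines the base manifold and the adjoint Lie algebra bundle (Corollary \ref{bundle}).

Application 2: For such fibers and $k<\infty$, every isomorphism is a weighted composition operator modulo the center. For $k=\infty$, this holds exactly when a certain quotient of the centroid of $\fg$ is a field (Corollary \ref{bundle} and Proposition \ref{converse}).

Application 3: A section group has a unique Polish group topology if $G$ has trivial center, or if $V$ is compact and $\fg$ is finite dimensional and perfect (Theorem \ref{polish} and Corollary \ref{perfect}).

The proof of continuity combines two known devices. One is the use of centralizers, which are closed in every Hausdorff group topology, as in Kallman's work \cite{Kal}. The other is a gliding hump, as in \cite{Kap,JS} and \cite[Section 6]{Zh}. Continuity yields a linear map that preserves commutativity, and from it we recover a commutative algebra of operators. The spectrum of this algebra mixes $V$ with a space coming from the fiber. We separate the two by the Singer--Wermer theorem \cite{SW}: one can differentiate along $V$, but not along the spectrum of a Banach algebra. The last step for finite dimensional fibers adapts the centroid method of \cite{Le}. We do not treat nonseparable fibers, non-bijective homomorphisms, or compactly supported sections over a noncompact base.

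The paper is arranged as follows. Section \ref{pre} collects standard facts. Section \ref{top} proves the uniqueness of the topology, and Section \ref{lin} passes to Lie algebras. Sections \ref{secbase} and \ref{secfiber} recover the base and the fiber. Section \ref{secfinite} deals with finite dimensional fibers.

\section{Preliminaries}\label{pre}

A \emph{ball} in $V$ is the interior of a closed coordinate ball, over a neighborhood of which the bundles in question are trivialized. Choose balls $O_1,O_2,\dots$ covering $V$. Then $C^k(\scg)$ is a closed subgroup of the product of the separable Banach Lie groups $C^j(\overline{O_n},G)$, with $j\le k$ finite. Hence section groups are Polish. The Trotter product formula and the commutator formula hold in each factor, so they hold in every section group.

Put $L=C^k(\xi)$, $\bg=\fg/\fz$ and $\bar\xi=\xi/\fz$. Let $\bl$ be the quotient of the Fr\'echet Lie algebra $L$ by the closed ideal of sections with central values. The bracket induces nondegenerate maps $\bg\times\bg\to\fg$ and $\bl\times\bl\to L$, also written $[\cdot,\cdot]$. For group elements, $[x,x']=xx'x^{-1}x'^{-1}$. We write $Z(\cdot)$ for the center of a group. For $y\in\bl$, the element $\exp y$ of a section group is well defined modulo the center.

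\begin{prop}\label{local}
Let $\Gamma$ be a section group.
\begin{itemize}
\item[(a)] Let $O$ be a ball, $U$ an open set with $\overline U\subset O$, and $x\in C^k(\scg)$. There are $y_1,\dots,y_p\in L$ with compact support in $O$ such that $x=\exp y_1\cdots\exp y_p$ on $U$.
\item[(b)] For an open set $O\subset V$, the normal subgroup
\[
\Gamma^O=\{x\in\Gamma: x(v)\in Z(\scg_v)\text{ for all }v\in O\}
\]
is the centralizer of the elements $\exp y$ with $y$ supported in $O$. In particular $Z(\Gamma)=\Gamma^V$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Contract $\overline O$ to its center, and join the value of $x$ there to $1$. This gives a path of $C^k$ maps from $x|_{\overline O}$ to $1$, continuous in the uniform topology. Subdividing it, we write $x|_{\overline O}$ as a product of $C^k$ maps with values near $1$. Take their logarithms and multiply them by a cut-off function equal to $1$ on $U$.

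(b) Each fiber is generated by exponentials, and $y(v)$ can be prescribed for $v\in O$.
\end{proof}

We shall use the following standard facts. A \emph{character} of a real unital commutative algebra is a unital $\br$-algebra homomorphism into $\bc$. Functions in $C^k(V)$ are real valued.

\begin{itemize}
\item[(F1)] Closed subgroups of Polish groups, and quotients by closed normal subgroups, are Polish. A continuous surjective homomorphism of Polish groups is open \cite[Section 1.2]{BK}. Hence a bijective homomorphism with closed graph is a homeomorphism.

\item[(F2)] For a Banach space $E$ we have
\[
C^{\infty}(V,E)=C^{\infty}(V)\hat\otimes E,\qquad C^{\infty}(V\times V)=C^{\infty}(V)\hat\otimes C^{\infty}(V),
\]
where $\hat\otimes$ is the completed projective tensor product. This product preserves surjections of Fr\'echet spaces \cite[Chapters 43, 44, 50, 51]{Tr}. So $\bl=C^k(\bar\xi)$ when $k=\infty$. The same equality is clear for every $k$ when $\dim G<\infty$.

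\item[(F3)] By Hadamard's lemma, a smooth section of a Banach bundle that vanishes at $v$ is a finite sum $\sum u_jy_j$ with $u_j\in C^{\infty}(V)$, $u_j(v)=0$. Thus a $C^{\infty}(V)$-linear operator on smooth sections acts pointwise. If it is continuous, it is a smooth section of the bundle of bounded operators, as one sees by applying it to locally constant sections. Likewise, a derivation from $C^{\infty}(V)$ into the sections of a bundle $E$ is given by a section of $TV\otimes E$. For bundles of finite rank, $C^k(V)$-linear maps of $C^k$ sections are $C^k$ bundle maps.

\item[(F4)] Every character of $C^k(V)$ is the evaluation at a point. A unital commutative Banach algebra has characters, they are continuous, and an element is invertible if no character annihilates it.

\item[(F5)] (Singer--Wermer \cite{SW}.) If $D$ is a bounded derivation of a commutative Banach algebra, then $\chi\circ D=0$ for every character $\chi$. The real case follows from the complex one by complexification.
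\end{itemize}

\section{Uniqueness of the topology modulo the center}\label{top}

Our aim in this section is the next theorem.

\begin{thm}\label{polish}
Let $\Gamma$ be a section group of any class, $H$ a Polish group and $f:H\to\Gamma$ an isomorphism of abstract groups. Then the induced map $\bar f:H/Z(H)\to\Gamma/Z(\Gamma)$ is a homeomorphism. In particular, if $G$ has trivial center, then $\Gamma$ has only one Polish group topology.
\end{thm}

The assumption $\dim V>0$ is essential: wild automorphisms of $\bc$ induce discontinuous automorphisms of $PGL(2,\bc)$. See \cite{Kr} for semisimple Lie groups in general.

\begin{lemma}\label{nss}
Let $\rho$ be a homomorphism from a topological group into $GL(E)$, where $E$ is a Banach space. If $\|\rho(x)-1\|\le1/2$ on a neighborhood $N$ of $1$, then $\rho$ is norm continuous.
\end{lemma}

\begin{proof}
If $\|T-1\|\le1/2$, then $\|T^2-1\|\ge\frac32\|T-1\|$. So $\|\rho(x)-1\|\le(2/3)^m$ whenever $x,x^2,\dots,x^{2^m}\in N$.
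\end{proof}

\begin{proof}[Proof of Theorem \ref{polish}]
For open $O\subset V$, put $H^O=f^{-1}(\Gamma^O)$. By Proposition \ref{local}(b), this normal subgroup is a centralizer, so it is closed in $H$. For $v\in V$, define
\[
\rho_v:H\to GL(\xi_v),\qquad \rho_v(x)=\Ad\bigl(f(x)(v)\bigr).
\]
It is trivial on $H^O$ when $v\in O$. We claim that the set of points $v$ for which $\rho_v$ is discontinuous has no accumulation point.

Suppose that $v_1,v_2,\dots$ are distinct points of this set converging to a further point $v_0$. We may assume that they all lie in one ball, and we identify the fibers over it with $\fg$. Choose pairwise disjoint balls $O_n$ and open sets $U_n$ with $v_n\in U_n$ and $\overline{U_n}\subset O_n$. Put $H_n=H^{V\setminus\overline{O_n}}$. Then $H_n\subset H^{O_m}$ for $m\ne n$.

By Proposition \ref{local}(a), the homomorphism $H_n\to H/H^{U_n}$ is surjective, so it is open by (F1). Since $\rho_{v_n}$ factors through $H/H^{U_n}$ and is discontinuous, its restriction to $H_n$ is discontinuous. By Lemma \ref{nss}, there are elements $x_n\in H_n$ arbitrarily close to $1$ with $\|\rho_{v_n}(x_n)-1\|>1/2$. Using a complete metric on $H$, we choose them successively so that the product
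\[
x=x_2x_4x_6\cdots
\]
converges in $H$.

Every factor other than $x_m$ lies in the closed normal subgroup $H^{O_m}$. Hence $x\in x_mH^{O_m}$ for even $m$, and $x\in H^{O_m}$ for odd $m$. Thus $\|\rho_{v_m}(x)-1\|>1/2$ for even $m$, while $\rho_{v_m}(x)=1$ for odd $m$. But $v\mapsto\Ad(f(x)(v))$ is norm continuous at $v_0$. This contradiction proves the claim.

So $\rho_v$ is continuous for all $v$ in a dense set $V_0\subset V$. A section that is central on $V_0$ is central everywhere. Therefore the graph of $\bar f$ consists of the pairs of cosets of those $x\in H$, $x'\in\Gamma$ for which $\rho_v(x)=\Ad(x'(v))$ for all $v\in V_0$. This set is closed, and (F1) completes the proof.
\end{proof}

\section{The induced map of Lie algebras}\label{lin}

From now on, $f:\Gamma_1\to\Gamma_2$ is an abstract isomorphism as in the introduction. The subscripts $1$ and $2$ distinguish the objects attached to the two bundles.

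\begin{thm}\label{alpha}
There is a unique isomorphism $\alpha:\bl_1\to\bl_2$ of Fr\'echet Lie algebras such that
\begin{equation}\label{fexp}
f(\exp y)\equiv\exp(\alpha y)\pmod{Z(\Gamma_2)},\qquad y\in\bl_1.
\end{equation}
Moreover, $[y,y']=0$ in $L_1$ if and only if $[\alpha y,\alpha y']=0$ in $L_2$.
\end{thm}

\begin{proof}
Let $\Gamma$ be a section group and $\theta:\br\to\Gamma/Z(\Gamma)$ a continuous homomorphism. We first show that $\theta(t)=\exp(ty)Z(\Gamma)$ for a unique $y\in\bl$. Over the closure of a ball $O$, the operators $\Ad\theta(t)$ form a norm continuous one-parameter group, so $\Ad\theta(t)=e^{t\delta}$ for a field of operators $\delta$. For small $t>0$, the coset $\theta(t)$ contains a section that is uniformly close to $1$ on $\overline O$. There it equals $\exp y_O$, with $y_O$ small and of class $C^k$. Taking logarithms gives $\delta=\ad(y_O/t)$ on $O$. A partition of unity now yields $y\in L$ with $\delta=\ad y$ on $V$. This proves existence, and uniqueness is clear.

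By Theorem \ref{polish}, we obtain a bijection $\alpha$ with $f(\exp ty)\equiv\exp(t\,\alpha y)$ for all real $t$. For $w\in W$, the homomorphism $x\mapsto\Ad(f(x)(w))$ is continuous on $\Gamma_1$, and it sends $\exp ty$ to $e^{t\ad(\alpha y)(w)}$. Applying it to the Trotter formula and to the commutator formula shows that $\alpha$ is a Lie algebra homomorphism. If $y_n\to0$ and $\alpha y_n\to z$, then $\exp tz$ is central for every $t$, so $z=0$. The closed graph theorem shows that $\alpha$ is a homeomorphism.

Finally, $[y,y']=0$ if and only if $\exp sy$ and $\exp ty'$ commute for all $s,t$. Central factors do not affect this condition.
\end{proof}

\begin{prop}\label{integrate}
Suppose that there are a homeomorphism $\phi:W\to V$ and linear isomorphisms $\bar\gamma_w:(\bar\xi_1)_{\phi(w)}\to(\bar\xi_2)_w$ with $(\alpha y)(w)=\bar\gamma_w\,y(\phi(w))$. Then $f$ is a weighted composition operator modulo the center, with the same map $\phi$ and with $\gamma_w(\exp a)=\exp(\bar\gamma_wa)$.
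\end{prop}

\begin{proof}
Fix $w$, put $v=\phi(w)$, and let $\rho(x)$ be the class of $f(x)(w)$ modulo the center of the fiber. If $x$ is central near $v$, it commutes with $\exp y$ for all $y$ supported near $v$. By (\ref{fexp}), $f(x)(w)$ then commutes with all exponentials in its fiber, so $\rho(x)=1$.

Now assume only that $x(v)$ is central. Write $x=\exp y_1\cdots\exp y_p$ near $v$. Choose sections $y_j'$ that are constant near $v$ in a trivialization, with $y_j'(v)=y_j(v)$. Then $x'=\exp y_1'\cdots\exp y_p'$ is central near $v$, and
\[
\rho(x)=\exp(\bar\gamma_wy_1(v))\cdots\exp(\bar\gamma_wy_p(v))=\rho(x')=1.
\]
So $\rho$ factors through a homomorphism $\gamma_w$ on $(\scg_1)_v$ modulo its center. The same argument for $f^{-1}$ gives the inverse of $\gamma_w$.
\end{proof}

\section{Recovering the base manifold}\label{secbase}

In this section and the next, $k=l=\infty$ and $G_1$ is nonabelian. Then $G_2$ is nonabelian too. We shall prove:

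\begin{thm}\label{base}
The manifolds $V$ and $W$ have a common connected covering manifold. If the bundles $\scg_1$ and $\scg_2$ are trivial, then $V$ and $W$ are diffeomorphic.
\end{thm}

The hypotheses cannot simply be dropped. The groups $C^{\infty}(V,\br)$ are all isomorphic, being rational vector spaces of the same dimension. If $W\to V$ is a covering of finite degree $n$, then $C^{\infty}(W,G)$ is the group of sections of a bundle over $V$ with fiber $G^n$. Finally, let $V,W$ be compact and $K=SO(3)$, and let a subscript $0$ denote the identity component. Then
\[
C(V,C(W,K)_0)_0=C(V\times W,K)_0=C(W,C(V,K)_0)_0,
\]
so the theorem fails for $k=0$. The same identity for smooth maps shows that it fails for Fr\'echet fibers.

Let $Q(\fg)$ be the space of bounded operators $T$ on $\bg$ such that $[Ta,a]=0$ in $\fg$ for all $a$. Equivalently, $[Ta,b]=[a,Tb]$ for all $a,b$. This is a version of the quasicentroid of \cite{LL}. Define
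\[
A(\fg)=\{T\in Q(\fg):TS=ST\text{ for all }S\in Q(\fg)\}.
\]
The product of two commuting elements of $Q(\fg)$ lies in $Q(\fg)$. So $A(\fg)$ is a commutative unital Banach algebra, and it is nonzero because $\bg\ne0$. Automorphisms of $\fg$ act on it, which gives a bundle of Banach algebras over $V$. Let $\ca$ be its Fr\'echet algebra of smooth sections. It acts on $\bl$ and contains $C^{\infty}(V)$. We abbreviate $A(\fg_i)$ to $A_i$.

\begin{lemma}\label{theta}
The formula $\Theta(T)=\alpha T\alpha^{-1}$ defines an isomorphism $\Theta:\ca_1\to\ca_2$ of Fr\'echet algebras.
\end{lemma}

\begin{proof}
Let $Q(L)$ be the space of continuous operators $T$ on $\bl$ with $[Ty,y]=0$ for all $y$. For $T\in Q(L)$ and $u\in C^{\infty}(V)$,
\begin{equation}\label{linear}
[T(uy),y']=[uy,Ty']=u[Ty,y']=[uTy,y'],\qquad y,y'\in\bl.
\end{equation}
Hence $T(uy)=uTy$. By (F2) and (F3), $Q(L)$ is the space of smooth sections of the bundle with fiber $Q(\fg)$. So $\ca$ consists of the elements of $Q(L)$ that commute with all of $Q(L)$. By the last assertion of Theorem \ref{alpha}, conjugation by $\alpha$ maps $Q(L_1)$ onto $Q(L_2)$, hence $\ca_1$ onto $\ca_2$. Its continuity follows from the closed graph theorem.
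\end{proof}

Let $\tilde V$ be the set of pairs $(v,\chi)$, where $v\in V$ and $\chi$ is a character of the fiber at $v$ of the above algebra bundle. Suppose that $g(t)$ is a smooth curve of automorphisms of $A(\fg)$. Then $g^{-1}g'$ is a bounded derivation, so $\chi\circ g(t)$ is constant by (F5). Thus the transition functions act in a locally constant way on characters. This makes $\tilde V$ a covering manifold of $V$, possibly with uncountably many components. Its fiber is the set of characters of $A(\fg)$, taken with the discrete topology.

Each $T\in\ca$ defines a smooth complex function $\hat T(v,\chi)=\chi(T(v))$ on $\tilde V$. A character of $\ca$ restricts on $C^{\infty}(V)$ to the evaluation at some $v$, by (F4). By (F3) it then annihilates the sections that vanish at $v$. So $\tilde V$ is precisely the set of characters of $\ca$. Consequently $\Theta$ induces a bijection
\[
\Phi:\tilde W\to\tilde V,\qquad \widehat{\Theta T}=\hat T\circ\Phi .
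\]

\begin{lemma}\label{leaves}
The map $\Phi$ is a diffeomorphism.
\end{lemma}

\begin{proof}
Let $\phi:\tilde W\to V$ be the composition of $\Phi$ with the projection. For $u\in C^{\infty}(V)$, the function $u\circ\phi=\widehat{\Theta u}$ is smooth. Hence $\phi$ is smooth.

Take a small connected open set $N\subset\tilde W$ that projects into a ball of $W$ and is mapped by $\phi$ into a relatively compact open subset $U$ of a ball $O\subset V$. Using the trivialization over $O$, write $\Phi(p)=(\phi(p),\chi_p)$ for $p\in N$. We show that $\chi_p$ does not depend on $p$.

Fix a cut-off function $u$ supported in $O$ and equal to $1$ on $U$. For $a\in A_1$, the function
\[
p\mapsto\chi_p(a)=\widehat{\Theta(ua)}(p)
\]
is smooth on $N$. Let $Y$ be a vector field with compact support in the chosen ball of $W$. Differentiation along $Y$ in the trivialization is a continuous derivation $\partial_Y$ of $\ca_2$, and $\widehat{\partial_YT}=Y\hat T$. So $\delta=\Theta^{-1}\partial_Y\Theta$ is a continuous derivation of $\ca_1$.

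Derivations are local. Therefore, for each $v\in U$, the map $a\mapsto\delta(ua)(v)$ is a bounded derivation of $A_1$. By (F5),
\[
Y\bigl(\widehat{\Theta(ua)}\bigr)(p)=\widehat{\delta(ua)}(\Phi(p))=\chi_p\bigl(\delta(ua)(\phi(p))\bigr)=0,\qquad p\in N.
\]
As $Y$ is arbitrary, $\chi_p(a)$ is constant on $N$. Thus $\Phi$ is smooth. By symmetry, so is $\Phi^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{base}]
By Lemma \ref{leaves}, each component of $\tilde W$ is diffeomorphic to a component of $\tilde V$. If the bundles are trivial, these components are copies of $W$ and $V$.
\end{proof}

\begin{cor}\label{field}
If $A_1$ and $A_2$ are fields, then $f$ is a weighted composition operator modulo the center, and $\phi:W\to V$ is a diffeomorphism.
\end{cor}

\begin{proof}
Each $A_i$ is $\br$ or $\bc$. For $u\in C^{\infty}(V)$, the function $\widehat{\Theta u}$ is real, so $\Theta u\in C^{\infty}(W)$. By symmetry and (F4), $\Theta u=u\circ\phi$ for a diffeomorphism $\phi$. Then $\alpha(uy)=(u\circ\phi)\alpha y$. By (F3), Proposition \ref{integrate} applies.
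\end{proof}

\section{Recovering the fiber}\label{secfiber}

We keep the assumptions of Section \ref{secbase} and suppose in addition that both bundles are trivial. Thus $\bl_1=C^{\infty}(V,\bg_1)$ and $\ca_1=C^{\infty}(V,A_1)$, and likewise over $W$. We regard $G_1$, $\bg_1$ and $A_1$ as sets of constant maps.

\begin{thm}\label{fiber}
For every $w\in W$, the map
\[
\lambda_w:\bg_1\to\bg_2,\qquad \lambda_w(a)=(\alpha a)(w),
\]
is an isomorphism of Banach Lie algebras. If $G_1$ has trivial center, then $a\mapsto f(a)(w)$ is an isomorphism of Lie groups $G_1\to G_2$.
\end{thm}

Together with Theorem \ref{base}, this proves (\ref{headline}). We shall show that $\alpha(\bg_1)$ is the space of parallel sections of a connection, and then that this connection has no holonomy.

By Lemma \ref{leaves}, for each character $\chi$ of $A_1$ there are a diffeomorphism $\omega_\chi:V\to W$ and a character $\chi'$ of $A_2$ with
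\begin{equation}\label{omega}
\Phi^{-1}(v,\chi)=(\omega_\chi(v),\chi'),\qquad v\in V.
\end{equation}

\begin{lemma}\label{connection}
There is a connection $\nabla=d+\Omega$ on $W\times\bg_2$, where $\Omega$ is a smooth one-form with values in the bounded operators on $\bg_2$, with the following properties.
\begin{itemize}
\item[(a)] The parallel sections are exactly the elements of $\alpha(\bg_1)$.
\item[(b)] The values of $\Omega$ satisfy $[\Omega,A_2]\subset A_2$.
\item[(c)] $\nabla$ commutes with $\Theta(a)$ for every $a\in A_1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\cd_1$ and $\cd_2$ be the modules of smooth sections of $TV\otimes A_1$ and $TW\otimes A_2$. An element $X\in\cd_1$ acts by differentiation on $\bl_1$ and on $\ca_1$. As operators on $\bl_1$, we have $[X,T]=X(T)$ for $T\in\ca_1$. The map
\[
C^{\infty}(W)\ni u\mapsto\Theta\bigl(X(\Theta^{-1}u)\bigr)=[\alpha X\alpha^{-1},u]\in\ca_2
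\]
is a derivation, so it is given by an element $\sigma(X)\in\cd_2$. Clearly $\sigma(TX)=\Theta(T)\sigma(X)$. Interchanging the two bundles gives a map $\sigma':\cd_2\to\cd_1$.

By (\ref{omega}), $\sigma$ induces the complexified differential of $\omega_\chi$ at each character, and $\sigma'$ induces its inverse. So the $\ca_2$-linear map $\sigma\sigma'$ is locally a matrix over $A_2$ that every character sends to the identity matrix. It is invertible by (F4). The same holds for $\sigma'\sigma$, so $\sigma$ is bijective.

For a vector field $Y$ on $W$, set $X_Y=\sigma^{-1}(Y)$ and $\nabla_Y=\alpha X_Y\alpha^{-1}$. Then $\nabla_{uY}=u\nabla_Y$ and $[\nabla_Y,u]=Yu$ for $u\in C^{\infty}(W)$. By (F3), $\nabla=d+\Omega$ for a smooth one-form $\Omega$.

The elements $X_Y$ generate the $\ca_1$-module $\cd_1$. So they annihilate exactly the constants in $\bl_1$, which gives (a). Part (b) follows from $[\nabla_Y,\ca_2]\subset\ca_2$, and part (c) from $X_Y(a)=0$.
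\end{proof}

Fix an embedding $(s_1,\dots,s_m):W\to\br^m$ and put $t_j=\Theta^{-1}(s_j)\in\ca_1$. By (\ref{omega}), for each character $\chi$ of $A_1$ the map
\begin{equation}\label{embedding}
v\mapsto\bigl(\chi(t_1(v)),\dots,\chi(t_m(v))\bigr)
\end{equation}
is an embedding of $V$ into $\br^m$.

\begin{lemma}\label{generate}
Two continuous unital homomorphisms $\ve,\ve':\ca_1\to A_2$ that agree on $A_1$ and on $t_1,\dots,t_m$ are equal.
\end{lemma}

\begin{proof}
Let $T\in\ca_1$ and put $\Delta_j(v,v')=t_j(v)-t_j(v')$. We claim that
\begin{equation}\label{division}
T(v)-T(v')=\sum_{j=1}^m c_j(v,v')\Delta_j(v,v')
\end{equation}
for suitable $c_j\in C^{\infty}(V\times V,A_1)$. By a partition of unity, it suffices to find the $c_j$ locally.

Off the diagonal, $\sum_j\Delta_j^2$ is positive at every character, since (\ref{embedding}) is real and injective. So it is invertible, and (\ref{division}) can be solved there.

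Near a point of the diagonal, use coordinates and Hadamard's lemma to write $(\Delta_j)=M(v,v')(v-v')$, where $M$ is a smooth $m\times\dim V$ matrix over $A_1$. On the diagonal, $\det(M^{t}M)$ is positive at every character, since (\ref{embedding}) is a real immersion. So $M^tM$ is invertible near the given point, and the coordinates of $v-v'$ are combinations of the $\Delta_j$. By Hadamard's lemma again, so is $T(v)-T(v')$. This proves the claim.

By (F2), there is a continuous homomorphism $\kappa:C^{\infty}(V\times V,A_1)\to A_2$ with
\[
\kappa(u\otimes u'\otimes a)=\ve(u)\ve'(u')\ve(a).
\]
Because $\ve=\ve'$ on $A_1$, it sends the function $T(v)-T(v')$ to $\ve(T)-\ve'(T)$. In particular it annihilates each $\Delta_j$. Now (\ref{division}) gives $\ve(T)=\ve'(T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fiber}]
The map $\lambda_w$ is a bounded Lie algebra homomorphism. It is injective by Lemma \ref{connection}(a), because a parallel section is determined by its value at $w$.

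Let $h\in GL(\bg_2)$ be the parallel transport along a piecewise smooth loop at $w$. By Lemma \ref{connection}, $h$ fixes $\lambda_w(\bg_1)$ pointwise, normalizes $A_2$, and commutes with $\Theta(a)(w)$ for $a\in A_1$. Consider the homomorphisms
\[
\ve(T)=\Theta(T)(w),\qquad \ve'(T)=h\ve(T)h^{-1}
\]
from $\ca_1$ to $A_2$. They agree on $A_1$. They agree on $t_j$ because $\ve(t_j)=s_j(w)$ is a scalar. By Lemma \ref{generate}, $\ve=\ve'$. Therefore $h$ fixes every vector
\[
\ve(u)\lambda_w(a)=(\alpha(ua))(w),\qquad u\in C^{\infty}(V),\ a\in\bg_1 .
\]
These vectors span a dense subspace of $\bg_2$ by (F2), so $h=1$. Thus every vector of $\bg_2$ is the value at $w$ of a global parallel section, and $\lambda_w$ is surjective.

If $G_1$ has trivial center, then so do $\Gamma_1$, $\Gamma_2$ and $G_2$. By Theorem \ref{polish}, $a\mapsto f(a)(w)$ is a continuous homomorphism $G_1\to G_2$. Its differential is $\lambda_w$, so it is a covering. Its kernel is discrete and normal, hence central, hence trivial.
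\end{proof}

\section{Finite dimensional fibers}\label{secfinite}

In this section $G_1$ and $G_2$ are nonabelian and finite dimensional, and $k,l$ are arbitrary. A bi-$C^k$ map is a bijection that is $C^k$ together with its inverse.

Put $\fg'=[\fg,\fg]$, and let $\iota:\fg'\to\bg$ be the natural map. The space $\bg\oplus\fg'$ carries the two operations $[\cdot,\cdot]:\bg\times\bg\to\fg'$ and $\iota$. A pair of linear isomorphisms of the summands that preserves both operations is called an \emph{isoclinism}; compare \cite{Mo}. We use the same word for the bundle $E=\bar\xi\oplus\xi'$ and for its space of sections $\bl\oplus L'$, where $L'=C^k(\xi')$.

Let $C(\fg)$ be the algebra of pairs $(T_0,T_1)$ of endomorphisms of $\bg$ and $\fg'$ with
\begin{equation}\label{centroid}
T_1[a,b]=[T_0a,b],\qquad T_0\iota=\iota T_1 .
\end{equation}
The component $T_0$ determines $T_1$, and skew symmetry gives $[T_0a,b]=[a,T_0b]$. The algebra is commutative, because
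\[
[T_0S_0a,b]=T_1[a,S_0b]=[T_0a,S_0b]=[S_0T_0a,b].
\]
It is a quotient of the centroid $\Cent(\fg)$, the endomorphism algebra of the adjoint module. Indeed, a preimage of $(T_0,T_1)$ is given by $T_1$ on $\fg'$ and by a lift of $T_0$ on a complement of $\fg'$. If $\fg$ is indecomposable, then $\Cent(\fg)$ is local by Fitting's lemma, so $C(\fg)$ is local. Adding an abelian summand to $\fg$ does not change $C(\fg)$.

The algebras $C(\xi_v)$ form a bundle $\scc$ over $V$. Their primitive idempotents form a finite covering $\hat V\to V$, which may be disconnected. The idempotents split each fiber of $E$ and of $\scc$, so we may regard $E$ and $\scc$ as bundles over $\hat V$, with the same sections as before. Over $\hat V$ the fibers of $\scc$ are local algebras with residue field $\br$ or $\bc$. Let $\scn\subset\scc$ be the bundle of their maximal ideals, which are nilpotent. Note that $C^k(\hat V)\subset C^k(\scc)$.

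Patching the trivial connections of local trivializations of $\xi_2$, we fix a connection $\nabla$ on $E_2$ that is compatible with both operations and preserves every power $\scn_2^j$. For a smooth section $N=\sum_i\partial_i\otimes N^i$ of $T\hat W\otimes\scn_2$, put
\[
\nabla_N=\sum_iN^i\nabla_{\partial_i}.
\]
This operator is a derivation of the bracket and commutes with $\iota$. It is nilpotent, since it maps sections of $\scn_2^jE_2$ to sections of $\scn_2^{j+1}E_2$. Hence $e^{\nabla_N}$ is a differential operator and an isoclinism of the smooth sections of $E_2$.

\begin{thm}\label{finite}
We have $k=l$. There are a bi-$C^k$ map $\phi:\hat W\to\hat V$ and a $C^k$ isoclinism of bundles $\gamma:\phi^{*}E_1\to E_2$ such that
\[
\alpha y=D\bigl(\gamma\circ\phi^{*}y\bigr),\qquad y\in\bl_1 .
\]
Here $D$ is the identity if $k<\infty$ or if $C(\fg_2)$ has no nonzero nilpotent element. Otherwise $D$ is a finite product of operators $e^{\nabla_N}$.
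\end{thm}

Theorem \ref{polish} gives no continuity on the center. The next lemma recovers the part of the center that lies in $\fg'$.

\begin{lemma}\label{beta}
There is a linear bijection $\beta:L_1'\to L_2'$ such that $F=\alpha\oplus\beta$ is an isoclinism.
\end{lemma}

\begin{proof}
Vector bundles over $V$ are generated by finitely many sections, so every element of $L'$ is a finite sum of brackets. It suffices to prove the implication
\begin{equation}\label{relation}
\sum_{i=1}^m[y_i,y_i']=0\ \Longrightarrow\ \sum_{i=1}^m[\alpha y_i,\alpha y_i']=0 .
\end{equation}
Indeed, $\beta[y,y']=[\alpha y,\alpha y']$ is then well defined, and it is bijective by symmetry. Also $\iota\beta=\alpha\iota$, since $\alpha$ is a Lie algebra homomorphism.

By a partition of unity and the continuity of $\alpha$, we may assume that $y_1,\dots,y_m\in L_1$ are supported in a compact subset $K$ of a ball. Let $G_1'$ be the commutator subgroup of $G_1$, which is the connected Lie subgroup with Lie algebra $\fg_1'$. Choose $g_1,\dots,g_p\in G_1$ with $\sum_j(\Ad g_j-1)\fg_1=\fg_1'$. Then $(z_j)\mapsto\prod_j[g_j,\exp z_j]$ is a map $\fg_1^p\to G_1'$ that is a submersion at $0$. So there are smooth maps $\zeta_j$ from a neighborhood of $1$ in $G_1'$ to $\fg_1$ with $\zeta_j(1)=0$ and
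\begin{equation}\label{section}
g=\prod_{j=1}^p[g_j,\exp\zeta_j(g)] .
\end{equation}
By Proposition \ref{local}(a), there are $\tilde g_j\in\Gamma_1$ equal to the constants $g_j$ near $K$.

Consider the sections
\[
x(t)=\prod_{i=1}^m[\exp ty_i,\exp ty_i'].
\]
They take values in $G_1'$ and equal $1$ outside $K$. For small $t$, put $z_j(t)=\zeta_j\circ x(t)\in L_1$. The Taylor expansion of $x(t)$ in $t$ has no linear term, and its quadratic term is $\sum_i[y_i,y_i']=0$. Hence $t^{-3}z_j(t)$ stays bounded in $L_1$ as $t\to0$. By (\ref{section}), $x(t)=\prod_j[\tilde g_j,\exp z_j(t)]$.

Commutators do not see central factors. So applying $f$ and (\ref{fexp}) to the two expressions for $x(t)$ gives
\[
\prod_{i=1}^m[\exp t\alpha y_i,\exp t\alpha y_i']=\prod_{j=1}^p[f(\tilde g_j),\exp\alpha z_j(t)] .
\]
Evaluate this at $w\in W$. The right side is $\exp O(t^3)$, because $\alpha$ is linear and continuous. The left side is $\exp\bigl(t^2\sum_i[\alpha y_i,\alpha y_i'](w)+O(t^3)\bigr)$. This proves (\ref{relation}).
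\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Suppose that a pair of linear operators on $\bl$ and $L'$ satisfies (\ref{centroid}). By the computation (\ref{linear}), both are $C^k(V)$-linear, so the pair is a section of $\scc$. Therefore $\Psi(T)=FTF^{-1}$ defines an algebra isomorphism $C^k(\scc_1)\to C^l(\scc_2)$. It is continuous, since $\alpha$ is continuous and $T_0$ determines $T$.

Reduce $\Psi(u)$ modulo $\scn_2$ at a point of $\hat W$. By (F4), we obtain a map $\phi:\hat W\to\hat V$ with
\[
\Psi(u)=u\circ\phi+n(u),\qquad u\in C^k(\hat V),
\]
where $u\circ\phi\in C^l(\hat W)$ and $n(u)\in C^l(\scn_2)$. In particular $\phi$ is $C^l$. In the same way, $\Psi^{-1}$ gives a $C^k$ map $\hat V\to\hat W$. It is inverse to $\phi$, because $\Psi$ preserves nilpotent elements.

Suppose that $k<l$. Then the homeomorphism $\phi$ is $C^1$, and it has a regular point by Sard's theorem. Near the image of this point every $C^k$ function would be $C^l$, which is absurd. By symmetry $k=l$.

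We identify $C^k(\hat V)$ with $C^k(\hat W)$ by $\phi$. Suppose that $n$ takes values in the sections of $\scn_2^j$, as it does for $j=1$. Since $\Psi$ is multiplicative, $n$ is a derivation modulo $\scn_2^{j+1}$. On smooth functions this derivation is given by a section $\bar N$ of $T\hat W\otimes(\scn_2^j/\scn_2^{j+1})$.

If $k<\infty$, then $\bar N=0$, since a nonzero vector field does not act continuously from $C^k$ to $C^k$. Smooth functions are dense, so $n$ takes values in the sections of $\scn_2^{j+1}$. By induction, $n=0$.

If $k=\infty$, lift $\bar N$ to a section $N$ of $T\hat W\otimes\scn_2^j$. For a section $T$ of $\scc_2$ we have $[\nabla_N,T]=\sum_iN^i(\nabla_{\partial_i}T)$. Hence
\[
e^{-\nabla_N}\Psi(u)e^{\nabla_N}\equiv u+n(u)-N(u)\equiv u\pmod{\scn_2^{j+1}} .
\]
So replacing $F$ by $e^{-\nabla_N}F$ raises $j$ by one. After finitely many steps, $n=0$. No step is needed if $\scn_2=0$.

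In all cases $F=DF_0$, where $D$ is as stated and $F_0$ is an isoclinism with $F_0(uy)=(u\circ\phi)F_0(y)$. By (F3), $F_0$ comes from an isoclinism of bundles $\gamma$.
\end{proof}

\begin{cor}\label{bundle}
Suppose that each $\fg_i$ is the direct sum of a nonabelian indecomposable Lie algebra and an abelian one.
\begin{itemize}
\item[(a)] We have $k=l$, and there is a bi-$C^k$ map $\phi:W\to V$ such that the Lie algebra bundles $\phi^{*}\bar\xi_1$ and $\bar\xi_2$ are $C^k$ isomorphic.
\item[(b)] If $k<\infty$ or $C(\fg_2)$ is a field, then $f$ is a weighted composition operator modulo the center.
\item[(c)] If both abelian summands are zero, then $\phi^{*}\xi_1$ and $\xi_2$ are $C^k$ isomorphic Lie algebra bundles. If moreover $G_1$ and $G_2$ are both simply connected, or both have trivial center, then $\phi^{*}\scg_1$ and $\scg_2$ are $C^k$ isomorphic.
\end{itemize}
\end{cor}

\begin{proof}
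The algebras $C(\fg_i)$ are local, so $\hat V=V$ and $\hat W=W$. Theorem \ref{finite} and Proposition \ref{integrate} give (a) and (b).

In (c) we have $\fz_i\subset\fg_i'$, since a central element outside $\fg_i'$ would span a direct summand. Write $\gamma=\gamma_0\oplus\gamma_1$. Define a map $\phi^{*}\xi_1\to\xi_2$ by $\gamma_1$ on $\phi^{*}\xi_1'$, and by a lift of $\gamma_0$ on a complementary subbundle. It induces $\gamma_0$ modulo the centers, so it preserves brackets. It is bijective on $\xi'$ and on $\xi/\xi'=\bar\xi/\iota\xi'$, so it is an isomorphism.

In the last two cases this map integrates on each fiber. The resulting map is $C^k$ near the identity section, hence everywhere.
\end{proof}

The alternative in part (b) is sharp.

\begin{prop}\label{converse}
Let $\fg$ be finite dimensional, nonabelian and indecomposable, and suppose that $C(\fg)$ is not a field. Then every section group $\Gamma$ of class $C^{\infty}$ with fiber $G$ has an automorphism that is not a weighted composition operator modulo the center.
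\end{prop}

\begin{proof}
Take $T\ne0$ in $C(\fg)$ with $T^2=0$, and lift it to $\nu\in\Cent(\fg)$. Then $\nu$ commutes with $\Ad G$, its image is an abelian ideal, and
\[
\nu^2\fg\subset\fz\subset\fg'\subset\ker\nu^2 .
\]
Let $X\ne0$ be a vector field with compact support in a ball. Using the trivialization there, put $\eta(x)=x^{-1}(Xx)$ and
\[
f_{\pm}(x)=x\exp(\pm\nu\eta(x)).
\]
Since $\eta(xx')=\Ad(x')^{-1}\eta(x)+\eta(x')$, the maps $f_{\pm}$ are endomorphisms of $\Gamma$. We have $\nu\eta(f_{\pm}x)=\nu\eta(x)\pm\nu^2X\eta(x)$, and therefore
\[
f_{\mp}f_{\pm}(x)=xc(x),\qquad c(x)=\exp(-\nu^2X\eta(x)).
\]
Here $c$ is a homomorphism into the center, and $c\circ c$ is trivial. So $x\mapsto xc(x)$ is bijective, and $f_+$ is an automorphism.

If $X(v)\ne0$, then $f_+(x)(v)$ modulo the center depends on the derivative of $x$ at $v$. It is not determined by the value of $x$ at any one point.
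\end{proof}

The group $SO(3)\ltimes\br^3$ of Euclidean motions is an example, with $C(\fg)=\br[\epsilon]/(\epsilon^2)$. We close with a case in which Theorem \ref{polish} holds without dividing by the center.

\begin{cor}\label{perfect}
If $V$ is compact and $\fg$ is finite dimensional and perfect, then every section group $\Gamma$ with fiber $G$ has a unique Polish group topology.
\end{cor}

\begin{proof}
Let $H$ be the group $\Gamma$ with another Polish group topology. The commutator map of $H$ factors continuously through $H/Z(H)\times H/Z(H)$. So by Theorem \ref{polish} it is continuous as a map $\Gamma\times\Gamma\to H$.

Choose a finite partition of unity $\{u_n\}$ subordinate to balls. An element $x=\exp y$ near $1$ in $\Gamma$ equals $\prod_n\exp(u_ny)$. Since $G'=G$, formula (\ref{section}) writes each factor as a product of $p$ commutators whose entries depend continuously on $x$. Thus the identity map $\Gamma\to H$ is continuous, and it is a homeomorphism by (F1).
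\end{proof}

\end{document}
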